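# LIGO-Virgo-KAGRA constraints on first-order phase transitions: Limits that survive a change of prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian constraints on first-order phase transitions from LIGO-Virgo-KAGRA data were recently found to depend so strongly on the prior that robust conclusions seemed out of reach. We show that a robust joint constraint exists and give it in closed form. It has at least 95% credibility for every prior on the spectral shape, every non-negative foreground, and every unimodal amplitude prior that peaks below the limit and obeys one sharp inequality. No stronger amplitude limit has this property. The constraint also has 95% frequentist coverage. Using only the headline O1–O4a limit and its frequency band, we obtain $\Omega_p<2.0\times10^{-8}$ and $\beta/H_*>9.5\,\alpha/(1+\alpha)$ for bubble collisions peaking at 34 Hz, with corresponding limits for all peak frequencies and for sound waves. In contrast, no single transition parameter can be constrained robustly while the others are unrestricted. Finally, we derive the exact dependence of an upper limit on the range of a log-uniform prior, which shows that a null result cannot give a range-independent limit.

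## 1 Motivation and overview

Gravitational waves (GW) from the early Universe reach us almost undisturbed. A first-order phase transition (FOPT) produces them through bubble collisions, sound waves and turbulence. For a slow transition at about $10^8$–$10^9$ GeV, the resulting stochastic background peaks in the band of ground-based interferometers.

The LIGO-Virgo-KAGRA (LVK) searches have not found such a background [2–4], and their data have been translated into credible regions for FOPT parameters [5–8]. For bubble collisions, the LVK analysis of runs O1–O4a mainly excludes $T_*\gtrsim10^8$ GeV with $\beta/H_*\lesssim3$, for one choice of prior [7].

AbdusSalam et al. [1] compared up to four priors. They found, for example, that the width of the credible interval for the peak amplitude varies by more than six orders of magnitude. They concluded that most FOPT parameters cannot yet be constrained robustly, the strength parameters $\alpha$ and $K$ being exceptions. They also suggested that the effect of the prior range on a limit can only be found by rerunning the analysis.

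Several established ideas bear on this problem. Relative belief ratios and Bayes factor surfaces [9–11] remove the prior on the displayed parameters, but they are not posterior probabilities and they retain the priors on the other parameters. The flat-prior limit for a Gaussian measurement [12] equals the CL$_s$ limit [13] and is known to be conservative compared with decreasing priors [14]. Optimising a posterior over unimodal priors is a standard part of robust Bayesian analysis [15]. However, the priors used for FOPT are not decreasing, because they vanish below a lower edge, and this edge is a main source of the prior dependence. We control it by comparing the likelihood with an exponential, a technique from reliability theory [16].

Our aim is to replace the comparison of a few priors by statements that hold for an infinite-dimensional class. First, we determine the strongest amplitude limit on which all priors of this class agree. Second, we derive sharp rules for converting a published limit from one prior to another. Together, these give explicit robust constraints on geometrical and thermodynamical parameters. Third, we explain why marginal intervals fail to be robust. All our numbers are evaluations of closed formulae with published inputs, and no sampling is involved.

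Section 2 collects the spectra, and Sec. 3 states the two general results. We apply them to the LVK limits in Sec. 4 and conclude in Sec. 5. The longer derivations are given in Appendices A–D.

## 2 Gravitational wave spectra

We use the templates of Ref. [17] in the form adopted in Ref. [1], with $g_*=100$ and $h=0.679$. The transition has temperature $T_*$, strength $\alpha$ and inverse duration $\beta$.

### 2.1 Bubble collisions

With $\tilde K=\alpha/(1+\alpha)$, the broken power law can be written as

$$
\Omega(f)=\frac{\Omega_p}{\cosh^4[0.6\ln(f/f_p)]}, \tag{1}
$$

$$
\Omega_p=1.78\times10^{-6}\,\tilde K^2\Big(\frac{H_*}{\beta}\Big)^2,\qquad 
f_p=1.8\,\text{Hz}\;\frac{\beta}{H_*}\,\frac{T_*}{10^8\,\text{GeV}} . \tag{2}
$$

### 2.2 Sound waves

Let $K$ be the kinetic energy fraction, $R_*$ the bubble separation and $\Delta_w\le1$ the sound-shell parameter. With $y=f/f_2$ and $\xi=2.5/\Delta_w$, the double broken power law is

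$$
\Omega(f)=3.52\times10^{-6}\,W\;\frac{(1+\sqrt2\,\xi+\xi^2)\,y^2}{1+\xi^2y^2}\;\frac{y}{1+y^4}, \tag{3}
$$

$$
W=K^2H_*R_*\min\Big(1,\frac{2H_*R_*}{\sqrt{3K}}\Big),\qquad
f_2=\frac{8.25\,\text{Hz}}{\Delta_wH_*R_*}\,\frac{T_*}{10^8\,\text{GeV}} . \tag{4}
$$

The logarithmic slopes of Eqs. (1) and (3) decrease with frequency, so each spectrum has a single peak.

### 2.3 Foregrounds

We write the total spectrum as

$$
\Omega_{\rm GW}(f)=A\,S_\psi(f)+B(f). \tag{5}
$$

Here $A\ge0$ is the amplitude to be constrained, and $S_\psi\geq0$ is a shape with parameters $\psi$. The term $B$ contains everything else, such as compact binary mergers or turbulence. We assume only that $B(f)\ge0$.

## 3 Bayesian inference for classes of priors

### 3.1 Current LVK limits

For a flat spectrum and a log-uniform prior with lower edge $10^{-13}$, the O1–O4a data give $\Omega_{\rm GW}\le2.8\times10^{-9}$ at 95% credibility. The band from 20 to 58.2 Hz supplies 99% of the sensitivity [3, 7], which we take to mean 99% of the inverse variance. These are the only data we need.

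A later update [4] reprocesses O4a with new frequency cuts and adds data through April 2025. It again obtains $2.8\times10^{-9}$. Our formulae carry over once the band edge of that data set is substituted.

### 3.2 Likelihood model

Let $\hat C_k$ be the cross-correlation estimators, with variances $\sigma_k^2$, where $k$ labels baselines and frequency bins above 20 Hz. Define $\langle X,Y\rangle=\sum_kX_kY_k/\sigma_k^2$. As in Ref. [1], we neglect calibration errors and use the Gaussian likelihood [18]

$$
\mathcal L\propto\exp\big[-\tfrac12\langle\hat C-\Omega_{\rm GW},\hat C-\Omega_{\rm GW}\rangle\big].
$$

At fixed $\psi$ and $B$, completing the square gives

$$
\mathcal L\propto\exp\Big[-\frac{(A-\hat A+b)^2}{2\sigma^2}\Big], \tag{6}
$$

where $\sigma^{-2}=\langle S_\psi,S_\psi\rangle$, $\hat A=\sigma^2\langle\hat C,S_\psi\rangle$ and $b=\sigma^2\langle B,S_\psi\rangle\ge0$.

Throughout, $q=0.05$ and $\ell=\ln(1/q)$. For $B=0$ and a flat prior on $A>0$, the 95% limit is [12]

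$$
U(\psi)=\hat A+\sigma\,\Phi^{-1}\big[1-q\,\Phi(\hat A/\sigma)\big], \tag{7}
$$

where $\Phi$ is the standard normal distribution function.

### 3.3 Admissible priors

We leave the joint prior of $\psi$ and $B$ completely free. Let $w(A)$ be the conditional prior density of the amplitude, which may depend on both.

For a threshold $V$, suppose that $w$ is non-decreasing below some point $a\in[0,V)$ and non-increasing above it. Define

$$
\bar w=\frac{\ell}{1-q}\int_0^1w(Vt)\,e^{-\ell t}\,dt,\qquad 
\chi=\max\Big(1,\frac{w(V)}{\bar w}\Big). \tag{8}
$$

We call $w$ *admissible* if $\bar w\ge w(V)$, so that $\chi=1$. A distribution with no mass above $V$ also counts as admissible.

Appendix B shows that the following priors are admissible, whatever their upper edge:

- every non-increasing density on $A>0$;
- every log-uniform or steeper power law with lower edge at most $V/4$;
- every power law $A^{-s}$ with $s\geq0.7$ and lower edge at most $V/100$.

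### 3.4 The robust exclusion region

**Result 1.** *Choose any threshold $V(\psi)\ge U(\psi)$, and let $E$ be the region $A>V(\psi)$.*

*(a) If the conditional amplitude priors are unimodal as above, with $\chi\le\chi_0$ for all $\psi$ and $B$, then*

$$
P(E\mid\text{data})\le\frac{\chi_0}{19+\chi_0}. \tag{9}
$$

*In particular, every admissible prior excludes $E$ with at least 95% credibility.*

*(b) Both ingredients are sharp. If $V(\psi)<U(\psi)$ for even one $\psi$, some admissible prior gives $E$ a posterior probability above 5%. If $w$ is prescribed on $(0,V]$ with $\chi>1$, then $\chi/(19+\chi)$ is approached by a suitable unimodal continuation of $w$ and suitable data with $U=V$.*

*(c) For all true values of $A$, $\psi$ and $B\ge0$, the probability that the true parameters fall in $E$ is at most 5%.*

The derivation is in App. A. Part (c) is the familiar coverage of CL$_s$, which a non-negative foreground preserves. It involves no prior and needs no trials factor.

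Equation (7) is therefore the optimal robust limit. For each shape it requires only the two sums $\langle S_\psi,S_\psi\rangle$ and $\langle\hat C,S_\psi\rangle$.

### 3.5 Converting a limit between priors

Let $u(a)$ be the 95% limit on the amplitude of a fixed shape for a log-uniform prior with lower edge $a$. Write $z_+=\max(\hat A/\sigma,0)$ and $E_1(x)=\int_x^\infty e^{-t}\,dt/t$.

**Result 2.** *(a) Let $L(A)$ be the likelihood marginalised over any further non-negative components whose prior is independent of $A$. Then*

$$
\frac{d\ln u}{d\ln a}=q\,\frac{L(a)}{L(u)}\;\ge\;q\,e^{-z_+^2/2}. \tag{10}
$$

*(b) Consider a single-component fit with the upper prior edge at infinity, and define $\lambda$ by*

$$
E_1(\lambda u)=q\,E_1(\lambda a). \tag{11}
$$

*For any prior $g(A)/A$ on $A>a$ with $g$ non-decreasing, the 95% limit is at most the one given by the likelihood $e^{-\lambda A}$. In particular,*

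$$
U\le a+\ell/\lambda . \tag{12}
$$

The derivation is in App. C. Part (b) requires neither $\hat A$ nor $\sigma$. Since a Gaussian tends to an exponential as $\hat A/\sigma\to-\infty$ at fixed $u$, Eq. (12) is sharp up to the negligible term $a$.

## 4 Results

### 4.1 A limit for every single-peaked spectrum

Let $\sigma_0^{-2}=\langle1,1\rangle$, and let $\overline X=\sigma_0^2\langle X,1\rangle$ denote the noise-weighted average. The LVK estimator for a flat spectrum is $\hat C_0=\sigma_0^2\langle\hat C,1\rangle$. It is Gaussian with mean $A\overline S+\overline B$ and variance $\sigma_0^2$.

This is a one-bin version of Sec. 3.2. Result 1 therefore applies with $U(\psi)=U_0/\overline S$, where $U_0$ is the flat-prior limit on a flat spectrum. The posteriors in Secs. 4.1–4.3 are conditional on $\hat C_0$.

The upper edge of the LVK prior lies far outside the support of the posterior, so Result 2(b) applies. For $u=2.8\times10^{-9}$ and $a=10^{-13}$, Eq. (11) is solved by $\lambda u=0.540$, where both sides equal 0.514. Hence

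$$
U_0\le1.56\times10^{-8}. \tag{13}
$$

A single-peaked spectrum takes its minimum over a band at one of the edges. Thus $\overline S\ge0.99\min[S(20\,\text{Hz}),S(58.2\,\text{Hz})]$, and the constraint

$$
\boxed{\;\min\big[\Omega(20\,\text{Hz}),\,\Omega(58.2\,\text{Hz})\big]\le1.6\times10^{-8}\;} \tag{14}
$$

corresponds to a threshold $V\ge U$. It has at least 95% coverage, and at least 95% credibility for every admissible prior. Unlike a comparison with a power-law-integrated curve [19], it carries these guarantees for peaked spectra.

For this threshold, App. B verifies the admissibility of all geometrical priors of Ref. [1], both of its O4a thermodynamical priors for bubble collisions, and the LVK bubble-collision prior [7].

The information lost by using $\hat C_0$ can be bounded. Scale $S$ so that its maximum above 20 Hz is 1, and let $m$ be its minimum in the band. Then $S^2\le(1+m)S-m$ inside the band and $S^2\le(1+m)S$ outside. As in the Kantorovich inequality,

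$$
\overline{S^2}\le(1+m)\overline S-0.99\,m\le\frac{(1+m)^2\,\overline S^{\,2}}{3.96\,m}.
$$

The fraction of the Fisher information on $A$ retained by $\hat C_0$ is therefore

$$
\eta=\overline S^{\,2}\big/\,\overline{S^2}\;\ge\;\frac{3.96\,m}{(1+m)^2}. \tag{15}
$$

### 4.2 Bubble collisions

Define $\Theta=0.6\ln\max(f_p/20\,\text{Hz},\,58.2\,\text{Hz}/f_p)$. Inserting Eqs. (1) and (2) into Eq. (14) gives

$$
\Omega_p\le1.6\times10^{-8}\cosh^4\Theta,\qquad 
\frac{\beta}{H_*}\ge\frac{10.54}{\cosh^2\Theta}\;\frac{\alpha}{1+\alpha}. \tag{16}
$$

These two inequalities describe the same region, so the geometrical and thermodynamical analyses now agree. Table 1 lists some values.

| $f_p$/Hz | 3 | 10 | 20 | 34.1 | 100 | 300 |
|---|---|---|---|---|---|---|
| $(\beta/H_*)\,T_*/10^9$ GeV | 0.17 | 0.56 | 1.1 | 1.9 | 5.6 | 17 |
| Upper limit on $\Omega_p/10^{-8}$ | 140 | 11 | 3.5 | 2.0 | 8.2 | 78 |
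| Lower limit on $\beta/(H_*\tilde K)$ | 1.1 | 4.0 | 7.1 | 9.5 | 4.6 | 1.5 |
| Lower bound on $\eta$ | 0.33 | 0.56 | 0.85 | 0.97 | 0.54 | 0.07 |

*Table 1. Robust 95% limits for bubble collisions.*

For any prior on $f_p$ confined to 20–58.2 Hz and any admissible amplitude prior, the marginal limit is $\Omega_p<3.5\times10^{-8}$. For a supercooled transition with $\alpha\ge10$ and $\beta/H_*=5$, all temperatures from $1.6\times10^8$ to $9.1\times10^8$ GeV are excluded.

The region $\beta/H_*\lesssim3$ highlighted in Ref. [7] lies mostly below $(8\pi)^{1/3}\simeq2.9$, where the bubble separation exceeds the Hubble length. Equation (16) reaches $\beta/H_*=4.7$ for $\alpha=1$ and 9.5 for $\alpha\gg1$. The gain in reach comes from resolving the dependence on $\alpha$ rather than averaging over its prior.

Equation (13) is a worst case, and a known value of $U_0$ can be used in its place. Reference [3] tabulates it. We recall the entry as $8.6\times10^{-9}$ but have not rechecked it, and none of our results relies on it. That value would improve 9.5 to 12.9.

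### 4.3 Sound waves

Since $\xi\ge2.5$, the first fraction in Eq. (3) obeys

$$
\frac{(1+\sqrt2\,\xi)\,y^2+\xi^2y^2}{1+\xi^2y^2}\ge\min\big[1,(1+\sqrt2\,\xi)\,y^2\big]\ge\min(1,\,4.5\,y^2).
$$

With $F(y)=\min(y,\,4.5\,y^3)/(1+y^4)$, Eq. (14) then implies

$$
W\le\frac{4.6\times10^{-3}}{\min\big[F(20\,\text{Hz}/f_2),\,F(58.2\,\text{Hz}/f_2)\big]}. \tag{17}
$$

By Result 1(c), this is a 95% confidence limit for every wall velocity and any amount of turbulence. It gives $W\le0.013$ at $f_2=46$ Hz. For example, $\alpha=1$ and $v_w\to1$ correspond to $K=0.165$ [1]. At that frequency we then find $H_*R_*<0.48$, or $\beta/H_*>6.1$.

### 4.4 Marginal constraints on single parameters

No analogous statement holds for one FOPT parameter while the others are unrestricted. Choose one parameter, and give it any distribution with compact support inside its range. A second parameter can always send the signal in the band to zero uniformly:

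- for $\Omega_p$, take $f_p\to0$;
- for any other geometrical parameter, take $\Omega_p\to0$;
- for $T_*$, take $\alpha\to0$ or $K\to0$;
- for any other thermodynamical parameter, take $T_*\to0$.

The likelihood then tends to that of the foreground alone, and the marginal posterior tends to the distribution we chose. Such priors have no mass in $E$, and a null result does not disfavour them. Better sensitivity cannot change this.

This seems to conflict with the classification of $\alpha$ and $K$ as robust in Ref. [1]. Table 2 resolves the conflict: the intervals reported for the log-uniform priors nearly coincide with the 16% and 84% quantiles of those priors.

| Parameter | Prior range | Prior quantiles | O4a posterior [1] |
|---|---|---|---|
| $\alpha$ | $10^{-3}$ to $5$ | $[3.9\times10^{-3},\,1.3]$ | $[3.8\times10^{-3},\,1.3]$ |
| $\beta/H_*$ | $1$ to $10^4$ | $[4.4,\,2.3\times10^3]$ | $[4.8,\,2.3\times10^3]$ |
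| $T_*$/GeV | $10^2$ to $10^8$ | $[912,\,1.1\times10^7]$ | $[859,\,1.0\times10^7]$ |
| $K$ | $10^{-4}$ to $1$ | $[4.4\times10^{-4},\,0.23]$ | $[4.3\times10^{-4},\,0.2]$ |
| $H_*R_*$ | $3\times10^{-4}$ to $3$ | $[1.3\times10^{-3},\,0.69]$ | $[1.3\times10^{-3},\,0.7]$ |

*Table 2. Central 68% intervals without and with data. The first three rows refer to bubble collisions and the last two to sound waves.*

For the bubble-collision prior, App. D shows that this agreement is to be expected. If there is no FOPT signal, the total variation distance between the joint posterior and the joint prior of $(\alpha,\beta/H_*,T_*)$ satisfies

$$
\mathbb E\,[d_{\rm TV}]\le1.3\times10^{-10}/\sigma_0 . \tag{18}
$$

This is about 3% for $\sigma_0\simeq4\times10^{-9}$, the value implied by the LVK limit for a vanishing point estimate.

### 4.5 Upper limit on the astrophysical foreground

Result 2(a) applies to the amplitude $\Omega_{\rm ref}$ of the binary foreground, with the FOPT as the marginalised component. Integrating Eq. (10) gives

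$$
\frac{u(10^{-10})}{u(10^{-13})}\ge\exp\big(0.345\,e^{-z_+^2/2}\big). \tag{19}
$$

The ratio is at least 1.41 for a non-positive point estimate, and at least 1.23 for $z_+\le1$.

For O4a, Ref. [1] reports $1.95\times10^{-9}$ and $2.00\times10^{-9}$ for these two lower edges and concludes that the range is immaterial. Both upper edges are far above the sensitivity and play no role. Even allowing for rounding, the reported ratio is below 1.031. By Eq. (19), this requires an excess with $z_+\ge2.2$, which LVK do not report. Without such an excess, the two entries cannot both be correct.

To estimate the actual shift, we set $\hat A=0$ and omit the FOPT component. The limit then solves

$$
E_1(u^2/2\sigma^2)=q\,E_1(a^2/2\sigma^2). \tag{20}
$$

For O3, fixing $\sigma$ from $u(10^{-13})=3.5\times10^{-9}$ predicts $u(10^{-10})\simeq5.9\times10^{-9}$. This is within 3% of the sampled value $6.05\times10^{-9}$ [1]. For O4a, the same estimate gives $3.4\times10^{-9}$.

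## 5 Conclusions and future directions

*Robust constraints.* Present LVK data do constrain FOPT robustly, provided that the constraint is stated jointly in amplitude and shape. Equation (7) is the strongest amplitude limit shared by all admissible priors and all non-negative foregrounds. Equations (14), (16) and (17) are explicit conservative versions of it.

*Prior dependence.* Marginal intervals for single transition parameters cannot be made robust by a null search while the other parameters are unrestricted. The dependence on the lower edge of a log-uniform prior obeys Eq. (10) and can be bounded without a new analysis.

*Limitations.* Our numbers assume the Gaussian likelihood without calibration errors and, apart from Eq. (14), the templates of Sec. 2. We have not shown that the thermodynamical sound-wave priors or the Abelian Higgs priors of Ref. [1] are admissible. For those parametrisations we claim only frequentist coverage.

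*Outlook.* Evaluating Eq. (7) on the released frequency-resolved data would remove the losses incurred in Sec. 4.1, which matter most for peaks far outside 20–58 Hz.

## Appendix A: Derivation of Result 1

**Reduction.** Fix $\psi$ and $B$, and choose units in which $V=1$. The limit (7) increases continuously and without bound with $\hat A$. Hence there is a centre $\hat A_V\ge\hat A$ for which it equals 1. Let $L$ be the Gaussian with this centre and width $\sigma$, normalised on $t>0$.

The likelihood (6) is proportional to $L(t)\exp[-(\hat A_V-\hat A+b)\,t/\sigma^2]$. The second factor is non-increasing, so it can only lower the posterior odds of $t>1$. It is therefore enough to treat $L$.

**Part (a).** The case $w(1)=0$ is trivial. Otherwise set $c=\min[w(1),\bar w]=w(1)/\chi$. Define $\varphi=w-c$ on $(0,1)$ and $\varphi=0$ beyond. We claim that

$$
\int_0^\infty\varphi\,L\,dt\ge0. \tag{A1}
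$$

If the mode is $a=0$, then $\varphi\ge0$ and the claim is immediate. Assume $a>0$.

The tail $G(t)=\int_t^\infty L$ of a Gaussian is log-concave, and here $G(0)=1$ and $G(1)=e^{-\ell}$. Define $\mu>0$ by $G(a)=e^{-\mu a}$. Concavity of $\ln G$ gives $\mu\le\ell$. It also gives $G\ge e^{-\mu t}$ for $t\le a$ and $G\le e^{-\mu t}$ for $t\ge a$.

Because $w(1)\ge c$, the function $\varphi$ is non-decreasing below $a$ and non-increasing above it. Integration by parts yields

$$
\int_0^\infty\varphi\,(L-\mu e^{-\mu t})\,dt=\int_0^\infty(G-e^{-\mu t})\,d\varphi\ge0. \tag{A2}
$$

There are no boundary terms, since $G-e^{-\mu t}$ vanishes at $0$, at $a$ and at infinity.

Moreover, there is a point $t_0\in[0,a]$ such that $\varphi\le0$ below $t_0$ and $\varphi\ge0$ above it. Since $e^{(\ell-\mu)t}$ is non-decreasing,

$$
\int\varphi\,e^{-\mu t}dt\ge e^{(\ell-\mu)t_0}\int\varphi\,e^{-\ell t}dt
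=e^{(\ell-\mu)t_0}\,\frac{1-q}{\ell}\,(\bar w-c)\ge0. \tag{A3}
$$

Equations (A2) and (A3) prove Eq. (A1), which states that $\int_0^1wL\ge c\,(1-q)$.

Above the threshold, monotonicity gives $\int_1^\infty wL\le q\,w(1)$. The posterior odds of $t>1$ are therefore at most $\chi q/(1-q)=\chi/19$. This holds at every $(\psi,B)$. Averaging the conditional probability over the posterior of $(\psi,B)$ gives Eq. (9).

**Part (b).** Suppose that $V(\psi)<U(\psi)$. Concentrate the prior at this $\psi$ and at $B=0$, and take $A$ uniform on $(0,M)$. As $M\to\infty$, the 95% quantile tends to $U(\psi)$. Hence $P(E\mid\text{data})>q$ for large $M$.

For the second statement, continue $w$ by the constant $w(1)$ up to $M$. Let $\sigma\to\infty$, adjusting $\hat A$ so that $U=1$. Then $L\to\ell e^{-\ell t}$. As $M\to\infty$, the odds tend to $q\,w(1)/[(1-q)\bar w]=\chi/19$.

**Part (c).** At the true $\psi$, the estimator $\hat A$ is Gaussian with mean $A+b\ge A$ and variance $\sigma^2$. Equation (7) gives $V\geq U\ge\hat A+\sigma\Phi^{-1}(1-q)$. Exclusion thus requires $\hat A<A-\sigma\Phi^{-1}(1-q)$, which has probability at most $q$.

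## Appendix B: Admissibility of the priors in use

**Power laws.** A non-increasing density satisfies $\bar w\ge w(V)$, because $\bar w$ is an average of $w$ over $(0,V)$.

Now let $w\propto A^{-s}$ with lower edge $a$. If the upper edge does not exceed $V$, there is nothing to show. Otherwise,

$$
\frac{\bar w}{w(V)}=\frac{\ell}{1-q}\int_{a/V}^1t^{-s}e^{-\ell t}dt,
$$

which increases with $s$ and decreases with $a$. For $s=1$ and $a=V/4$, it equals

$$
\frac{\ell}{0.95}\,[E_1(\ell/4)-E_1(\ell)]=3.153\,(0.3410-0.0131)=1.03>1 .
$$

For $s=0.7$ and $a=V/100$, the interval $0.01<t<0.1$ alone contributes at least $3.15\times0.09\times10^{0.7}e^{-0.3}>1$.

**Geometrical priors.** Equation (14) corresponds to $V\ge1.6\times10^{-8}$ for $\Omega_p$. In Ref. [1], $\Omega_p$ is independent of the other parameters. Its priors have either $s=1$ or $3$ with $a\le10^{-9}$, or $s=0.7$ with $a\le10^{-11}$. All of these are admissible.

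**Log-uniform priors for bubble collisions.** Take $\psi=(\alpha,f_p)$. At fixed $\psi$, the variable $\ln(\beta/H_*)$ is uniform on an interval, so $\Omega_p$ is log-uniform by Eq. (2). Its lower edge is reached at the largest allowed $\beta/H_*$ or at the smallest allowed $T_*$.

In Refs. [1, 7], the first case has $\beta/H_*\ge100$, and hence $\Omega_p\le1.8\times10^{-10}$. The second case has $T_*\le10^5$ GeV, and hence $\Omega(f)<3\times10^{-13}$ above 20 Hz by Eq. (D2) below. In both cases the edge is far below $V/4$.

**Conditional prior for bubble collisions.** In this O4a prior of Ref. [1], $f_p$ is independent of $(\alpha,\beta/H_*)$. At fixed $\alpha$, the amplitude $\Omega_p$ is log-uniform with lower edge $10^{-9}/h^2=2.2\times10^{-9}<V/4$.

## Appendix C: Derivation of Result 2

**Part (a).** For upper edge $M$, the limit is defined by

$$
\int_u^ML\,d\ln A=q\int_a^ML\,d\ln A .
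$$

Differentiating with respect to $\ln a$ gives the equality in Eq. (10).

The other components couple to $A$ only through the factor $e^{-A\langle S,B\rangle}$. Thus $L=L_0N$, where $L_0=\exp[(A\hat A-A^2/2)/\sigma^2]$ and $N$ is non-increasing. It follows that $L(a)/L(u)\ge L_0(a)/L_0(u)$.

If $\hat A\le a$, this ratio is at least 1. If $\hat A>a$, then $L_0(a)\ge1$ and $L_0(u)\le e^{z_+^2/2}$. This proves the inequality.

**Part (b).** Equation (11) has a solution, since $E_1(\lambda u)/E_1(\lambda a)$ passes continuously from 1 to 0. Normalise $L_e=Ce^{-\lambda A}$ so that $D=(L-L_e)/A$ integrates to zero over $(a,\infty)$. By the definitions of $u$ and $\lambda$, it then integrates to zero over $(a,u)$ and $(u,\infty)$ separately.

The ratio $r=L/L_e$ is log-concave and tends to zero at infinity. The set $\{A\ge a: r\ge1\}$ is therefore an interval $[x_1,x_2]$. It meets both integration ranges, so it contains $u$. Since $g$ is non-decreasing,

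$$
\int_a^ugD=\int_a^u[g-g(x_1)]\,D\ge0,\qquad 
\int_u^\infty gD=\int_u^\infty[g-g(x_2)]\,D\le0. \tag{C1}
$$

Let $V$ be the limit obtained from $L_e$ with the prior $g/A$, which we may assume finite. Monotonicity of $g$ gives $V\ge u$. We compare the unnormalised posterior masses for $L$ and $L_e$ on each side of $V$.

- If $V\le x_2$, then $D\ge0$ on $(u,V)$. By Eq. (C1), $L$ has at least as much mass as $L_e$ below $V$, and at most as much above.
- If $V>x_2$, then $r(V)<1$, with $r\ge r(V)$ on $(u,V)$ and $r\le r(V)$ beyond $V$. Using Eq. (C1) on $(a,u)$, the mass of $L$ below $V$ is at least $r(V)$ times that of $L_e$. Its mass above $V$ is at most $r(V)$ times that of $L_e$.

In both cases, the posterior probability above $V$ is at most $q$. For $g=A$ one finds $V=a+\ell/\lambda$. Extending the flat prior down to zero only lowers the limit, which proves Eq. (12).

## Appendix D: Distance between posterior and prior

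Let $p_\theta$ be the density of the data for FOPT parameters $\theta$, marginalised over the independent foreground. Let $p_0$ be the corresponding density without a FOPT. Set $r=p_\theta/p_0$ and $Z=\int r\,d\pi$, where $\pi$ is the prior. Then

$$
d_{\rm TV}=\tfrac12\int|r/Z-1|\,d\pi\le\tfrac12|1-Z|+\tfrac12\int|r-1|\,d\pi\le\int|r-1|\,d\pi .
$$

At fixed foreground, the two Gaussian densities have $L^1$ distance $4\Phi(\rho/2)-2\le\sqrt{2/\pi}\,\rho$, where $\rho^2=\langle\Omega,\Omega\rangle$. Averaging over the foreground cannot increase this distance.

Let $\Omega_{\max}$ be the maximum of the spectrum above 20 Hz, so that $\rho\le\Omega_{\max}/\sigma_0$. The expectation under $p_0$ then obeys

$$
\mathbb E\,[d_{\rm TV}]\le0.8\,\mathbb E_\pi[\Omega_{\max}]/\sigma_0 . \tag{D1}
$$

With $\tau=T_*/10^8$ GeV and $x=f_p/20$ Hz, Eqs. (1) and (2) give

$$
\Omega_{\max}=1.44\times10^{-8}\,\tilde K^2\tau^2J(x),\qquad 
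J(x)=\begin{cases}16\,x^{0.4}(1+x^{1.2})^{-4},&x\le1,\\ x^{-2},&x>1.\end{cases} \tag{D2}
$$

In particular, $J\le16$. Extending the first branch to all $x$ gives

$$
\int J\,d\ln x\le\frac{16}{1.2}\,\frac{\Gamma(1/3)\,\Gamma(11/3)}{\Gamma(4)}+\frac12<24.4 .
$$

For the prior in Table 2, the average of $J$ over $\beta/H_*$ is thus at most $24.4/\ln10^4<2.65$ at every $T_*$. The remaining averages are

$$
\mathbb E_\pi[\tilde K^2]\le\frac{\ln6-5/6}{\ln5000}<0.113,\qquad 
\mathbb E_\pi[\tau^2]\le\frac{1}{2\ln10^6}<0.0362 .
$$

Hence $\mathbb E_\pi[\Omega_{\max}]<1.6\times10^{-10}$, and Eq. (18) follows.
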